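\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{subsection}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ocM{\overline{\mathcal{M}}}
\newcommand\GG{\mathbb{G}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\mm{\mathfrak{m}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\End{\operatorname{End}}
\newcommand\sh{\mathrm{sh}}

\begin{document}

\title{Stable $p$-torsors are finite over the moduli of curves}
\author{Claude}
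\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime. Abramovich and Romagny \cite{AR} compactified over
$\ZZ$ the moduli of cyclic covers of degree $p$. Their objects are torsors
$Y\to\cX$, where $Y$ is a stable curve, $\cX$ is a twisted curve, and the
structure group $\cG$ may vary along $\cX$. We give a short proof of their
theorem that these objects form a proper Deligne--Mumford stack, by showing
that the morphism which forgets everything but $Y$ is finite.

The proof in \cite{AR} is the only one known to us; the compactifications
in \cite{Maugeais,Hippold} solve different moduli problems. It obtains
algebraicity from Olsson's stack of twisted curves and his boundedness
theorem for Hom-stacks \cite[Appendices A and C]{AOV}. It obtains properness
by extending $\cX$, the map $Y\to\cX$ and the group $\cG$ across one kind of
point after another, using a purity lemma \cite{AOV}, effective models
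\cite{Raynaud,Romagny} and the results of \cite{Ab}.

We replace these tools by two observations. First, away from nodes and
markings, $Y\times_\cX Y$ is the sum of the graphs of the powers of one
automorphism $\sigma$ of $Y$. As a result $\cX$ can be written down from
$(Y,\sigma)$ over any base, and never has to be parametrized or extended.
Second, a torsor structure is a ternary operation, hence a section of a
vector bundle on $\cX$. Extending $\cG$ then means checking that this
section has no pole.

Several ingredients come from earlier work. Our standard covers are the
charts of \cite[\S3.2]{Ab}, and we recognize them as in \cite[\S2]{AR}. The
function $\lambda$ below is the usual coordinate on a logarithmic fiber
product. Ternary operations describe torsors in \cite{Baer} and
\cite{Kontsevich}. That it suffices to work in codimension one is the idea
of \cite[Proposition 2.2.3]{Ab}. Lemma~\ref{nopole}, which we prove
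directly, is a form of \cite[Proposition 1.2.1]{Raynaud} and
\cite[Theorem 4.3.5]{Romagny}. Its proof rescales $\sigma-1$ to obtain a
derivation, a familiar device in ramification theory.

\subsection{Rigidified group schemes}

Let $W\to S$ be finite locally free of degree $N$. Following Katz and Mazur
\cite[\S1.8]{KM}, sections $z_1,\dots,z_N$ are a \emph{full set} if, after
any affine base change, every function $\phi$ on $W$ has norm
$\prod\phi(z_i)$. Such sections pass through all geometric points of $W$. We
use two facts, \cite[Proposition 1.9.1 and Theorem 1.10.1]{KM}.
\begin{enumerate}
\item[(F1)] The condition that given sections be a full set is represented
by a closed subscheme of $S$.
\item[(F2)] If $W$ is a closed subscheme of a smooth curve over $S$, the
$z_i$ are a full set if and only if $W=\sum[z_i]$ as divisors.
\end{enumerate}
A \emph{rigidified group scheme} is a finite locally free group scheme $\cG$
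of order $p$ with a homomorphism $\gamma:\ZZ/p\ZZ\to\cG$, its
\emph{generator}, whose $p$ values are a full set of sections.

\subsection{Stable $p$-torsors}

An $n$-marked \emph{twisted curve} \cite[\S2]{AOV} is a proper tame stack
$\cX\to S$ whose coarse space $X$ is a prestable curve, with disjoint closed
$S$-gerbes $\Sigma_1,\dots,\Sigma_n$ in its smooth locus. It is isomorphic
to $X$ away from nodes and markings. Over the strict localization of $X$ at
a node or a marked point it has the form $[D/\mu_r]$, where respectively
\[
D=\Spec\,(O[u,v]/(uv-\tau))^\sh\qquad\text{or}\qquad D=\Spec O[u]^\sh .
\]
Here $O$ is the strictly henselian local ring of $S$, the element $\tau$
lies in its maximal ideal, $u$ and $v$ have weights $1$ and $-1$, and in the
second case the marking is $u=0$. The integer $r$ is the \emph{index}.

Let $g,h,n$ be nonnegative integers such that $2g-2+n>0$.

\begin{definition}[\cite{AR}]
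A \emph{stable $p$-torsor} $(\cX,\cG,Y)$ over $S$ consists of an $n$-marked
twisted curve $\cX$ of genus $h$, a rigidified group scheme $\cG$ over
$\cX$, and a $\cG$-torsor $Y\to\cX$. One requires that $Y$ be a nodal curve
of genus $g$, that the $P_i=\Sigma_i\times_\cX Y$ be divisors in its smooth
locus which are \'etale over $S$, and that $(Y,\{P_i\})$ be stable. With
cartesian diagrams as arrows, these objects form a fibered category
$ST_{p,g,h,n}$ over $\ZZ$.
\end{definition}

Each $P_i$ has degree $1$ or $p$ over $S$. Let $\ocM$ be the stack of stable
curves of genus $g$ with $n$ disjoint \'etale marking divisors of degree $1$
or $p$. It is a finite disjoint union of quotients of stacks $\ocM_{g,n'}$
by finite groups. Hence it is a proper Deligne--Mumford stack over $\ZZ$
with finite diagonal \cite{DM,Knudsen}. We prove:

\begin{theorem}\label{main}
The forgetful functor $ST_{p,g,h,n}\to\ocM$ is representable and finite. In
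particular $ST_{p,g,h,n}$ is a proper Deligne--Mumford stack over $\ZZ$ with
finite diagonal.
\end{theorem}

In \cite{AR} the number of twisted markings is related to $h$ by the tame
Riemann--Hurwitz formula. We do not assume this relation. Imposing it
selects an open and closed substack, so the theorem holds with or without it.

\subsection{Organization}
In Section~\ref{Sec:curve} we recover $\cX$ from $Y$ and $\sigma$. In
Section~\ref{Sec:finite} we show that the possible groups $\cG$ form a
finite scheme, and deduce Theorem~\ref{main}. Section~\ref{Sec:examples}
contains two examples. All our objects are of finite presentation, so the
usual limit arguments allow us to take base schemes locally noetherian.

\section{The twisted curve $\cX$}\label{Sec:curve}

By a \emph{pair} we mean an object $Y$ of $\ocM$ with an automorphism
$\sigma$, preserving each $P_i$, such that $\sigma^p=1$. Pairs form a stack
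which is finite over $\ocM$, because $\ocM$ has finite diagonal. A stable
$p$-torsor gives a pair, with $\sigma$ the action of $\gamma(1)$. The goal
of this section is the following.

\begin{proposition}\label{quotient}
The stack of pairs has a closed substack $\cA$ with these properties.
\begin{enumerate}
\item To each $(Y,\sigma)$ in $\cA$ is attached, compatibly with
isomorphisms and base change, a finite locally free morphism
$Y\to\cX_\sigma$ of degree $p$ onto an $n$-marked twisted curve, such that
$P_i$ is the preimage of $\Sigma_i$. The graphs of
$1,\sigma,\dots,\sigma^{p-1}$ lift uniquely to sections of
$Y\times_{\cX_\sigma}Y\to Y$, and these are a full set.
\item The pair of a stable $p$-torsor $(\cX,\cG,Y)$ lies in $\cA$, and there
is a unique isomorphism $\cX\simeq\cX_\sigma$ under $Y$.
\end{enumerate}
\end{proposition}

\subsection{Coordinates and standard covers}

Points are geometric points. We write $Y^\circ$ for the complement in $Y$ of
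the nodes and markings, and $W^\circ$ for its preimage in a $Y$-scheme $W$.
If $W$ is flat over $Y$, then $W^\circ$ is schematically dense in $W$
\cite[IV, \S11.10]{EGA}; we refer to this as \emph{density}. A product of two
copies of $Y$ is viewed over its first factor, and $\phi_1,\phi_2$ denote
the two pullbacks of a function $\phi$.

Let $q$ be a node or a marked point of $Y$. Let $Y_q=\Spec B$ be the strict
localization at $q$, and $(O,\mm,k)$ the strictly henselian local ring of
$S$ below it. \emph{Coordinates} at a node are elements $x,y\in B$ which
generate the maximal ideal of $B/\mm B$ and whose product $\tau$ lies in
$O$. A coordinate at a marked point is an equation $x$ of the marking. We
write all formulas for a node; at a marked point, omit whatever involves
$y$, $v$, $b$ or $\tau$. We quote a standard fact about nodes, see
\cite[\S\S3.7--3.8]{Mochizuki} or \cite[\S2]{Kato}.

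\begin{lemma}\label{coordinates}
Let $x,y$ and $x',y'$ be coordinates at a node. After exchanging $x'$ and
$y'$ if necessary, there are unique units $\alpha,\beta\in B$ with
$x'=\alpha x$, $y'=\beta y$ and $\alpha\beta\in O$.
\end{lemma}

Choose coordinates and a unit $f\in B$. Put
$D=\Spec\,(O[u,v]/(uv-\tau))^\sh$ and $\cZ=[D/\mu_p]$. The coarse space of
$\cZ$ is $Z=\Spec\,(O[a,b]/(ab-\tau^p))^\sh$, where $a=u^p$ and $b=v^p$, and
$\cZ\to Z$ is an isomorphism away from $a=b=0$. The $\mu_p$-torsor
$\widetilde Y=\Spec B[w]/(w^p-f)$ maps equivariantly to $D$ by
\[
u=xw,\qquad v=yw^{-1}.
\]
This defines a morphism $Y_q\to\cZ$ with $a=fx^p$ and $b=f^{-1}y^p$, which
we call a \emph{standard cover}.

\begin{lemma}\label{standard}
A standard cover is finite locally free of degree $p$. The scheme
$Y_q\times_\cZ Y_q$ is the closed subscheme of
$(Y_q\times_ZY_q)\times\GG_m$ defined by
\begin{equation}\label{lambda}
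x_2=\lambda x_1,\qquad y_2=\lambda^{-1}y_1,\qquad f_1=\lambda^pf_2,
\end{equation}
where $\lambda$ is the coordinate on $\GG_m$.
\end{lemma}

\begin{proof}
Since $B/(\mm,a,b)$ has finite length and $Z$ is henselian, $Y_q\to Z$ is
finite. The fiber of $\widetilde Y\to D$ over the closed point has algebra
$k[w]/(w^p-f)$, so $1,w,\dots,w^{p-1}$ generate $\cO_{\widetilde Y}$ over
$\cO_D$. Modulo $\mm$ they are linearly independent, because $D$ is then
reduced and the map has degree $p$ over each branch. As $\widetilde Y$ is
flat over $O$, they are a basis. Finally, an isomorphism between the two
pullbacks of $\widetilde Y$ has the form $w_1=\lambda w_2$ with
$f_1=\lambda^pf_2$, and the other two equations say that it respects $u$
and $v$.
\end{proof}

\subsection{The sum of the graphs}

Let $(Y,\sigma)$ be a pair. We call a point \emph{twisted} if it is a fixed
marked point, or a fixed node whose two branches are each preserved. The
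markings and the scheme of branches at the nodes are finite and unramified
over $S$. Hence the twisted points form an open and closed subset of
$Y\smallsetminus Y^\circ$. At a twisted point we have
\[
\sigma^*x=\epsilon x,\qquad \sigma^*y=c\,\epsilon^{-1}y,\qquad
\epsilon\in B^\times,\ c\in O^\times .
\]
At a node this comes from Lemma~\ref{coordinates}, which also shows that $c$
is independent of the coordinates and compatible with base change.

Let $E\subset Y\times_SY$ be defined by the product of the ideals of the
graphs of $1,\sigma,\dots,\sigma^{p-1}$. It is finite over each factor. Its
open part $E^\circ$ is the sum of these graphs as a divisor in
$Y^\circ\times_SY^\circ$, and is locally free of degree $p$ over each factor.

\begin{definition}
The pair is \emph{admissible} if
\begin{enumerate}
\item[(a)] each geometric fiber of each $P_i\to S$ is a single orbit of $\sigma$,
\item[(b)] $c=1$ at every twisted node,
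\item[(c)] $E^\circ$ is an equivalence relation on $Y^\circ$.
\end{enumerate}
We let $\cA$ be the category of admissible pairs.
\end{definition}

The groupoid presenting $\cX_\sigma$ will be a modification $R$ of $E$,
which can be defined for any pair. If $q$ is fixed, let
$E_q\subset Y_q\times_SY_q$ be the strict localization of $E$ at $(q,q)$. It
is also the base change of $E$ to $Y_q$ along either projection. If $q$ is
twisted, then $x_1$ and $x_2$ have the same zeros on $E_q$, as do $y_1$ and
$y_2$. Since $x_1y_1=x_2y_2$, the fractions $x_2/x_1$ and $y_1/y_2$ glue to
a unit $\lambda$ on $E_q^\circ$. By Lemma~\ref{coordinates}, a change of
coordinates replaces $\lambda$ by $\lambda^{\pm1}$ times a unit of $E_q$.

Let $j:E^\circ\to E$ be the inclusion. We define $R$ as the spectrum of the
subalgebra of $j_*\cO_{E^\circ}$ generated by $\cO_E$ and, near each twisted
point, by $\lambda^{\pm1}$. This subalgebra is quasi-coherent and of finite
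type, because coordinates at $q$ are also coordinates at the nearby twisted
points. We write $R_q=R\times_YY_q$.

\begin{lemma}\label{recognize}
Let $R'$ be affine over $Y\times_SY$ and flat over $Y$, with
$R'^\circ=E^\circ$. Suppose that $\cO_{R'}$ is generated by
$\cO_{Y\times_SY}$ and, at the twisted points, by functions extending
$\lambda^{\pm1}$. Then $R'=R$. The same holds with $Y_q,E_q,R_q$ in place of
$Y,E,R$.
\end{lemma}

\begin{proof}
By density $\cO_{R'}$ embeds in $j_*\cO_{E^\circ}$, and its image has the
same generators as $\cO_R$.
\end{proof}

\subsection{Proof of Proposition~\ref{quotient}}\mbox{}

{\sc Admissibility is a closed condition.}
We fix a pair over $S$ and work \'etale locally on $S$. Condition (a) is
open and closed.

For (b), each twisted node of a given fiber provides functions $c,\tau$ on
$S$, and accounts for one twisted node over each point of the locus
$\tau=0$. After shrinking $S$ there are no others. From $\sigma^*(xy)=xy$ we
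get $(c-1)\tau=0$, so $c=1$ holds automatically outside that locus. Thus (b)
is represented by the equations $c=1$.

The relation $E^\circ$ is reflexive and symmetric. It is transitive when the
equation of the divisor $E^\circ$ pulls back to zero on
$E^\circ\times_{Y^\circ}E^\circ$. The latter is finite locally free over
$Y^\circ$, so (c) says that a section $\psi$ of a vector bundle on $Y^\circ$
vanishes. Choose sections of $Y^\circ\to S$ meeting every component of every
fiber. Their infinitesimal neighborhoods are finite locally free over $S$,
so the vanishing of $\psi$ on all of them is represented by a closed
subscheme of $S$. Over this subscheme $\psi$ vanishes near the sections, by
Krull's intersection theorem. It then vanishes everywhere, since a fiberwise
dense open subset of $Y^\circ$ is schematically dense.

\smallskip
{\sc The local quotients.}
Let the pair be admissible, and let $q$ be a fixed node or a fixed marked
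point. The composition law of $E^\circ$ extends to the schematic closures,
which are finite over $Y$, and therefore passes to strict localizations. So
$E_q^\circ$ is an equivalence relation on $Y_q^\circ$. Norms and traces along
a finite locally free equivalence relation are invariant functions
\cite[Exp.~V, proof of 4.1]{SGA3}. By (F2), the norm and trace of
$\phi\in B$ are here $\prod_i\sigma^{i*}\phi$ and $\sum_i\sigma^{i*}\phi$.

If $q$ is twisted, (b) shows that the norms of $x$ and $y$ have the form
$a=fx^p$ and $b=f^{-1}y^p$ for a unit $f$. We let $Y_q\to\cZ$ be the
corresponding standard cover.

Otherwise $p=2$ and $\sigma$ exchanges the branches at $q$. We then take the
trace $a=x+\sigma^*x$ and put $\cZ=Z=\Spec O[a]^\sh$. Modulo $\mm$, the
function $a$ has a simple zero on each branch, so $Y_q\to Z$ is finite and
flat of degree $2$.

In both cases the two maps $E_q^\circ\to Z$ coincide. Indeed they extend to
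local morphisms on the schematic closure of $E_q^\circ$ in $E_q$, and these
agree on the coordinates of $Z$. Thus $E_q^\circ$ is a closed subscheme of
$(Y_q\times_\cZ Y_q)^\circ$. Both are locally free of degree $p$ over
$Y_q^\circ$, so they are equal. Lemmas \ref{standard} and \ref{recognize} give
\begin{equation}\label{local}
R_q=Y_q\times_\cZ Y_q .
\end{equation}

\smallskip
{\sc The global quotient.}
Over $Y^\circ$ we have $R=E^\circ$, and where $\sigma$ has no fixed points we
have $R=\ZZ/p\ZZ\times Y$. Together with \eqref{local}, this shows that both
projections $R\to Y$ are finite locally free of degree $p$, and that the
groupoid structure of $E^\circ$ extends to $R$ locally. By density the
extensions are unique, so they glue. The formation of $R$ commutes with base
change, by Lemma~\ref{recognize}.

Set $\cX_\sigma=[Y/R]$. As the quotient of a finite locally free groupoid,
this is an algebraic stack, $Y\to\cX_\sigma$ is finite locally free of
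degree $p$, and $Y\times_{\cX_\sigma}Y=R$ \cite[10.6]{LMB}. It is proper over
$S$ with finite diagonal. It therefore has a coarse space $X$, whose
formation commutes with flat base change \cite{KeelMori}. The points of $X$
are the orbits of $\sigma$.

The image of $Y^\circ$ in $\cX_\sigma$ is an algebraic space with a flat
cover by a smooth curve, hence is a smooth curve. Where $\sigma$ has no
fixed points we get the \'etale quotient by $\ZZ/p\ZZ$. At any other point
$q$, the base change of $\cX_\sigma$ to the strict localization of $X$ is
$[Y_q/R_q]$, which is $\cZ$ by \eqref{local}. By (a), each $P_i$ is either a
free orbit or a fixed section. It descends to a section in the first case,
and to the gerbe $u=0$ in the second. So $\cX_\sigma$ is an $n$-marked
twisted curve.

The graph of $\sigma$ lifts to $R$, because by (b) the function $\lambda$
restricts on it to the unit $\epsilon$. The same goes for the powers of
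$\sigma$, and the lifts are unique by density. They are a full set of
sections over $Y^\circ$ by (F2), hence over $Y$ by (F1) and density. This
proves (1).

\smallskip
{\sc The case of a stable $p$-torsor.}
Let $(\cX,\cG,Y)$ be a stable $p$-torsor, with coarse curve $X$, and put
$R'=Y\times_\cX Y\simeq\cG\times_\cX Y$. The generator gives a full set of
sections of $R'\to Y$ lying over the graphs of the $\sigma^i$. So the
geometric fibers of $Y\to X$ are the orbits of $\sigma$, and (a) holds. We
claim that a point $q$ is twisted exactly when its image has index $r>1$,
and that $Y\to\cX$ is then a standard cover at $q$.

Suppose $r>1$, and take a chart $[D/\mu_r]$ at the image of $q$. The fiber
of $Y\times_\cX D\to D$ over the closed point has length $p$, and is a
$\mu_r$-torsor over a closed subscheme of $Y\otimes k$. Hence $r=p$, this
subscheme is the reduced point $q$, and $q$ is fixed. Over the local scheme
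$Y_q$ the torsor $Y\times_\cX D$ has an equation $w^p=f$. Equivariance gives
$u=xw$ and $v=yw^{-1}$, where $x,y\in B$ satisfy $xy=\tau$ and cut out $q$ in
its fiber. Over a marking, $x$ is an equation of $P_i$. Over a node, $q$ is a
node because $Y_q$ covers both branches, and $x,y$ are coordinates. So the
cover is standard. The graph of $\sigma$ lifts to $R'$, so \eqref{lambda}
gives $\sigma^*x=\epsilon x$ and $\sigma^*y=\epsilon^{-1}y$. Thus $q$ is
twisted, and $c=1$ if it is a node.

Suppose instead that $r=1$ and $q$ is twisted. If $q$ were marked, $P_i$
would be \'etale of degree $p$ with a fixed point, contrary to (a). So $q$ is
a node. Its branches are not in the same orbit, so modulo $\mm$ they map to
the two branches of a node $ab=0$ of $X$, each with degree $p$. The fiber of
$Y\to X$ then has algebra $k[x,y]/(xy,x^p,y^p)$, of length $2p-1\neq p$. This
contradiction proves the claim, and with it (b).

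Away from the twisted points $\cX$ is thus a separated algebraic space, and
$R'\to Y\times_SY$ is a closed immersion. Now (F2) gives $R'^\circ=E^\circ$,
which proves (c). Lemmas \ref{standard} and \ref{recognize} give $R'=R$. By
density this identification respects the groupoid structures and is the only
one over $Y\times_SY$. Since $\cX=[Y/R']$, we obtain (2). \qed

\section{Finiteness}\label{Sec:finite}

Fix an admissible pair over $S$ and write $\cX=\cX_\sigma$. A \emph{torsor
structure} is a rigidified group scheme $\cG$ over $\cX$, with an action
making $Y$ a $\cG$-torsor, such that $\gamma(1)$ acts as $\sigma$. Torsor
structures have no nontrivial automorphisms, since the action is faithful.
For an $S$-scheme $T$, let $\cT(T)$ be the set of isomorphism classes of
torsor structures on $Y_T\to\cX_T$.

\begin{proposition}\label{finite}
The functor $\cT$ is represented by a finite $S$-scheme.
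\end{proposition}

We first remove the group from the problem. In a torsor, $z_1/z_2$ denotes
the group element taking $z_2$ to $z_1$, and we put
$m(z_1,z_2,z_3)=(z_1/z_2)z_3$.

\begin{lemma}\label{ternary}
This formula gives a bijection between isomorphism classes of torsor
structures and $\cX$-morphisms $m:Y\times_\cX Y\times_\cX Y\to Y$ such that
\begin{gather*}
m(z_1,z_2,z_2)=z_1=m(z_2,z_2,z_1),\\
m(m(z_1,z_2,z_3),z_4,z_5)=m(z_1,z_2,m(z_3,z_4,z_5)),\\
m(\sigma z_1,z_1,z_2)=\sigma z_2 .
\end{gather*}
\end{lemma}

\begin{proof}
The identities clearly hold for a torsor structure. Given $m$, let $\cG$ be
the fppf sheaf on $\cX$ of endomorphisms of $Y$ which are locally of the form
$t=m(z_1,z_2,-)$. By the first two lines, $\cG$ contains the identity, is
closed under composition, and contains $t^{-1}=m(z_2,z_1,-)$. We have
$tz_2=z_1$, and $t=m(tz,z,-)$ for every $z$. So $\cG$ is a group acting simply
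transitively on $Y$. Being locally isomorphic to $Y$, it is finite locally
free of order $p$. The third line says that $\sigma$ is a section of $\cG$.
This section is a generator, as one sees after pullback to $Y$ from
Proposition~\ref{quotient}(1). The two constructions are mutually inverse.
\end{proof}

The next lemma will show that $m$ has no poles.

\begin{lemma}\label{nopole}
Let $A$ be a discrete valuation ring with uniformizer $\varpi$ and fraction
field $F$. Let $B$ be an $A$-algebra, free of rank $p$, with
$\bar B=B/\varpi B$ reduced. Let $\sigma$ be an $A$-automorphism of $B$ with
$\sigma^p=1$ whose orbits are the geometric fibers of $\Spec B\to\Spec A$.
Put $L=B\otimes_AF$, and suppose that $\Spec L$ is a torsor under an
$F$-group scheme $G$ such that $\sigma$ comes from $G(F)$. Then
$m^*:L\to L\otimes_FL\otimes_FL$ sends $B$ into $B\otimes_AB\otimes_AB$.
\end{lemma}

\begin{proof}
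The algebra $H=\cO(G)^\vee$ has dimension $p$ and acts faithfully on $L$. We
first find $\partial_0,\dots,\partial_{p-1}\in H$ which preserve $B$ and form
a basis of the free $B$-module $\End_A(B)$.

If the closed geometric fiber has $p$ points, then $\Spec B$ is a
$\ZZ/p\ZZ$-torsor and the powers of $\sigma$ will do. Otherwise it has one
point. As $\bar B$ is reduced, it is then a purely inseparable field
extension of $A/\varpi A$ of degree $p$, and $\sigma$ acts trivially on it. If
$\sigma\ne1$, put $\partial=\sigma-1$. If $\sigma=1$, then $G$ is
infinitesimal, and we let $\partial$ be a nonzero element of its Lie algebra.
In either case
\[
\partial(bb')=b\,\partial(b')+\sigma(b')\,\partial(b).
\]
Multiply $\partial$ by a power of $\varpi$ so that it preserves $B$ and has
nonzero reduction $\bar\partial$. Then $\bar\partial$ is a derivation of
$\bar B$. Choose $b\in\bar B$ with $\bar\partial b\ne0$. Given a relation
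$\sum_{i\le l}c_i\bar\partial^i=0$ with $c_i\in\bar B$ and $l<p$, take the
commutator with $b$ a total of $l$ times. This gives
$l!\,c_l(\bar\partial b)^l=0$, so $c_l=0$. Thus
$1,\bar\partial,\dots,\bar\partial^{p-1}$ are linearly independent over
$\bar B$, and by Nakayama's lemma we may take $\partial_i=\partial^i$.

The $\partial_i$ are also a basis of $H$ over $F$. Let $\varphi_i$ be the dual
basis of $\cO(G)$, so that $b(tz)=\sum\varphi_i(t)\,(\partial_ib)(z)$ for $t$
in $G$. Let $e_i\in L\otimes_FL$ be the function $\varphi_i(z_1/z_2)$. Then
\begin{equation}\label{taylor}
m^*b=\sum_i e_i\otimes\partial_ib .
\end{equation}
Setting $z_3=z_2$ gives $b\otimes1=\sum e_i\cdot(1\otimes\partial_ib)$. This
says that $(e_i)$ is the basis dual to $(\partial_i)$ for the pairing
$\langle\partial,b\otimes b'\rangle=b'\partial(b)$. That pairing identifies
$\End_A(B)$ with the $B$-dual of $B\otimes_AB$. Hence $e_i\in B\otimes_AB$,
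and \eqref{taylor} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{finite}}\mbox{}

{\sc The functor is affine of finite type.}
For a vector bundle on a proper flat $S$-scheme, the functor of global
sections is an affine $S$-scheme of finite type \cite[III, 7.7.6]{EGA}. The
same holds for a vector bundle $\cW$ on $\cX$, because $H^0(\cX_T,\cW)$ is
the equalizer of $H^0(Y_T,\cW)\rightrightarrows H^0(R_T,\cW)$.

Let $\cB$ be the direct image of $\cO_Y$ on $\cX$. By Lemma~\ref{ternary}, a
torsor structure is a section $m^*$ of the vector bundle
$\cV=\cB^\vee\otimes\cB^{\otimes3}$ which is an algebra homomorphism and
satisfies the identities listed there. Each of these conditions is the
vanishing of a section of another vector bundle on $\cX$, depending
polynomially on $m^*$. So $\cT$ is a closed subscheme of the scheme of
sections of $\cV$.

\smallskip
{\sc The valuative criterion.}
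Let $S$ be the spectrum of a discrete valuation ring with uniformizer
$\varpi$, and let $m$ be a torsor structure over its generic point. Take the
least $e\ge0$ such that $\varpi^em^*$ extends to a section of $\cV$ over
$\cX$. If $e>0$, this section is nonzero on the special fiber. That fiber is
reduced, so the section is nonzero at one of its generic points $\xi$.

Near $\xi$, the stack $\cX$ is a smooth curve over $S$. Its local ring $A$ at
$\xi$ is a discrete valuation ring with uniformizer $\varpi$, and
$B=\cB_\xi$ is reduced modulo $\varpi$ because $Y$ is a nodal curve. By
Lemma~\ref{nopole}, $m^*$ is regular at $\xi$, so $\varpi^em^*$ vanishes
there. This is a contradiction, and therefore $e=0$.

Since $\cX$ is flat over $S$, the extension of $m^*$ is unique and still
satisfies the equations of $\cT$. Thus, over any base, $\cT$ is proper. Being
affine, it is finite. \qed

\subsection{Proof of Theorem~\ref{main}}

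The genus of $\cX_\sigma$ is locally constant on $\cA$. Let $\cA_h$ be the
open and closed substack where it equals $h$. By Proposition~\ref{quotient},
the forgetful functor factors as
\[
ST_{p,g,h,n}\longrightarrow\cA_h\longrightarrow\ocM .
\]
The second arrow is representable and finite, and the base change of the
first along any $S\to\cA_h$ is the functor $\cT$. By
Proposition~\ref{finite}, the composite is representable and finite. So
$ST_{p,g,h,n}$ is, like $\ocM$, a proper Deligne--Mumford stack over $\ZZ$
with finite diagonal. \qed

\section{Examples}\label{Sec:examples}

\subsection{The identity automorphism}
Let $Y$ be a smooth unmarked curve of genus $g\ge2$ over a field, and take
$\sigma=1$. Then $E$ is $p$ times the diagonal, which is an equivalence
relation exactly in characteristic $p$. In that case $Y\to\cX_\sigma$ is the
relative Frobenius. For any torsor structure, the Lie algebra of $\cG$ is a
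line bundle on $\cX_\sigma$ which pulls back to the tangent bundle of $Y$. So
$\cT$ is empty unless $p$ divides $2g-2$, and an admissible pair need not
come from a torsor.

\subsection{A node over a smooth point}
Let $p=2$. In characteristic $2$, consider the curve $xy=\tau$ with the
involution exchanging $x$ and $y$. Over the line with coordinate $a=x+y$, it
is a torsor under the subgroup $z^2=az$ of $\GG_a$, acting by
$(x,y)\mapsto(x+z,y+z)$. The involution is the generator $z=a$. For
$\tau\neq0$ the cover is wildly ramified at an unmarked point, and for
$\tau=0$ a node lies over a smooth point. This is why the case of exchanged
branches had to be included in Section~\ref{Sec:curve}.

\end{document}
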